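# Optimal Ground State Cooling of a Nanomechanical Resonator by a Single Few-Level Molecule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well a heated nanomechanical resonator can be held in its ground state by any system that couples to its position. Let $\Gamma$ be the heating rate in units of the mechanical frequency, $\epsilon$ the time-averaged probability of being outside the ground state, and $n$ the allowed mean phonon number. For $\Gamma^{2/3}\ll n\ll1$ the least possible $\epsilon$ is asymptotically $C_*\Gamma/\sqrt n$, with an explicit constant $C_*\approx1.155$. A single molecule with engineered couplings approaches this limit, and three levels already give the constant $(1+\sqrt2)/2\approx1.207$. At fixed $n\le1$ the molecule therefore achieves $\epsilon$ of order $\Gamma$, whereas every linear scheme, static or pulsed, has $\epsilon$ at least of order $\Gamma^{2/3}$. The molecular dynamics is not linearized.

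## I. INTRODUCTION

Radiation pressure in optical and microwave cavities can cool a mechanical resonator close to its ground state [1,2]. The performance depends on $\Gamma=n_{th}/Q$, where $n_{th}$ is the thermal occupation and $Q$ the quality factor. Optimized sideband cooling leaves a phonon number, and a probability of excitation, of order $\Gamma^{2/3}$ [3,4].

Many additions to this scheme have been proposed. Intracavity atoms reshape the Stokes and anti-Stokes rates [5], and a nonlinear cavity can suppress the residual heating in a semiclassical treatment [6]. Eghbali-Arani, Barzanjeh, Yavari and Shahzamanian [7] placed a single Morse molecule in a microwave cavity. From linearized equations they found that the molecule improves the cooling for selected parameters. Such a calculation cannot show whether the molecule does anything that a linear element could not do, or how large the improvement can be.

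Pulsed protocols can prepare a colder state at a chosen instant [8,9]. Limits on the ground state population have been given for controls of prescribed strength [10,11], and a limit on the temperature is known for classical particles under bounded control [12]. To our knowledge, the best ground state population that can be *sustained* through a position coupling of unrestricted strength has not been determined.

Here we find it, as a function of the allowed mean phonon number $n$:

$$
\epsilon_{\min}(\Gamma,n)=\big[C_*+o(1)\big]\frac{\Gamma}{\sqrt n}\qquad\text{as } n\to0,\quad \Gamma/n^{3/2}\to0 .\tag{1}
$$

We also prove that $\epsilon_{\min}$ is of order $\Gamma$ at any fixed $n\le1$, and that linear schemes with $n\le 1$ cannot go below order $\Gamma^{2/3}$. The molecule does not lower the mean phonon number. It concentrates the unavoidable backaction energy into rare, large recoils.

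The construction uses two known ideas: synthesizing a momentum coupling from state-dependent kicks [9], and cooling into a dark state of a polaron frame [13]. The new ingredients are a ladder with very unequal couplings and a matching lower bound.

Section II defines the model, and Sec. III treats its dynamics. Section IV solves the variational problem that gives $C_*$. Section V proves the cooling limits and gives an implementation through a microwave cavity. Section VI concludes.

## II. SYSTEM MODEL AND HAMILTONIAN

### A. The resonator and its cooler

We set $\hbar=\omega_m=1$ and write $N=b^\dagger b$ and $x=b+b^\dagger$. The resonator and an arbitrary auxiliary system, the *cooler*, obey

$$
\dot\rho=-i[N+V(t),\rho]+\sum_j\mathcal D[L_j(t)]\rho+\Gamma\,\mathcal D[x]\rho ,\tag{2}
$$

where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The only restriction on the cooler is that $V$ and the $L_j$ commute with $x$. This covers radiation pressure, squeezed light, nonlinear media, pulses, and measurement with force feedback. We assume that the moments appearing below are finite at finite times.

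The last term is a white thermal force, which adds phonons at the rate $\Gamma$. It describes a Brownian bath in the limit $n_{th},Q\to\infty$ at fixed $\Gamma$. We use it instead of the rotating-wave bath of Ref. [7] because coolers may act faster than a mechanical period. A reservoir that adds friction through $x$ can be counted as part of the cooler, so the lower bounds cover it.

Let $\Pi_j$ project on the Fock state $|j\rangle$, and let $\Pi=1-\Pi_0$. We put $\epsilon(t)=\langle\Pi\rangle$ and $n(t)=\langle N\rangle$. A bar denotes the upper limit of the time average over $[0,t_f]$ as $t_f\to\infty$, so in a steady state it is the stationary value. We define

$$
\epsilon_{\min}(\Gamma,n)=\inf\{\bar\epsilon:\ \bar n\le n\},
$$

where the infimum is over all coolers.

### B. Hamiltonian of the hybrid system

The molecule has a ground level $|g\rangle$, excited levels $|e_1\rangle,\dots,|e_r\rangle$, and a top level $|f\rangle$. The case $r=1$ is a three-level ladder. Let $P_g,P_e,P_f$ be the projectors on these three groups, and define

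$$
S_-=G\big(|g\rangle\langle e_1|+k|e_1\rangle\langle f|\big),\qquad S_+=S_-^\dagger,\qquad J=\tfrac12(S_++S_-),\qquad W=e^{ixJ}.
$$

The unitary $W$ is a momentum kick conditioned on the molecular state. We choose the time-independent couplings

$$
V=W\Big[\tfrac i2\,x(S_--S_+)-J^2+P_e+2P_f+Gh\Big]W^\dagger ,\tag{3}
$$

$$
L_j=\sqrt{\kappa G}\;W|g\rangle\langle e_j|W^\dagger,\qquad L_{f}=k\sqrt G\;W|g\rangle\langle f|W^\dagger .\tag{4}
$$

Here $h$ is a Hermitian matrix on the levels $e_j$, $\kappa>0$, and $k\ge1$. All these operators commute with $x$. Section V D shows how to produce them with linear cavity couplings.

## III. DYNAMICS OF THE SYSTEM

### A. Master equation in the dressed frame

We pass to $W^\dagger\rho W$. The thermal term is unchanged, and the jump operators lose their factors $W$. Since $W^\dagger bW=b+iJ$, the Hamiltonian becomes exactly

$$
H'=M+i(b^\dagger S_--bS_+)+Gh,\qquad M=N+P_e+2P_f .\tag{5}
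$$

The counter-rotating terms have cancelled. Thus $H'$ conserves $M$, and $|0,g\rangle$ is dark.

The large coupling $kG$ does not act in the sector $M=1$. Let $c$ be the amplitude of $|1,g\rangle$ and $d_j$ that of $|0,e_j\rangle$. Without heating, in the time $s=Gt$ and up to a common phase, they obey

$$
c'=d_1,\qquad d_j'=-\delta_{j1}c-i(hd)_j-\tfrac\kappa2d_j .\tag{6}
$$

All solutions decay, because an undamped eigenvector would have $d=0$ and hence $c=0$. For the solution with $c(0)=1$ and $d(0)=0$ we define

$$
A=\int_0^\infty|c|^2ds,\qquad B=\int_0^\infty|c'|^2ds .\tag{7}
$$

### B. Long-time populations

Put $\eta=\Gamma/G$. On operators commuting with $M$, the adjoint generator is $G(\mathcal L_0+\eta\mathcal L_1)$, where $\mathcal L_1Y=-\frac12[x,[x,Y]]$ and $\mathcal L_0$ contains the rest.

In this subsection $\langle\cdot\rangle$ includes a time average over $[0,t_f]$, and we drop boundary terms that vanish as $t_f\to\infty$. Constants depend only on $h$ and $\kappa$. Let $\Theta$ project on $M\ge2$, and let $\mu=\langle M\rangle$.

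We use one elementary estimate. If $\pm X\le C(1+M)$, then

$$
\langle X\rangle=\langle0,g|X|0,g\rangle+O(\sqrt\mu+\mu).\tag{8}
$$

To see this, write $X=(1+M)^{1/2}\tilde X(1+M)^{1/2}$ with $\|\tilde X\|\le C$. Split $(1+M)^{1/2}$ into $|0,g\rangle\langle0,g|$ and a remainder whose square is at most $2M$, and apply the Cauchy–Schwarz inequality.

Appendix A constructs an operator $Y\ge0$ that vanishes on $M\le1$ and satisfies

$$
\mathcal L_0Y\le-\alpha'(M\Theta+k^2P_f),\qquad\pm\mathcal L_1Y\le C(1+M),\tag{9}
$$

with $\alpha'>0$. For any $Y$ that annihilates $|0,g\rangle$ we have $\langle0,g|\mathcal L_1Y|0,g\rangle=\langle1,g|Y|1,g\rangle$, which here is zero. Integrating the equation of motion of $Y$ therefore gives

$$
\langle M\Theta+k^2P_f\rangle=O\big(\eta(\sqrt\mu+\mu)\big).\tag{10}
$$

Next let $O$ be a projector within the sector $M=1$. Define $Y_O$ on that sector by $\langle v|Y_O|v\rangle=\int_0^\infty\langle v(s)|O|v(s)\rangle ds$, where $v(s)$ solves Eq. (6) with $v(0)=v$. With $y_O=\langle1,g|Y_O|1,g\rangle$,

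$$
\mathcal L_0Y_O=-O+y_O\,\Pi_1(\kappa P_e+k^2P_f).
$$

The last term is controlled by Eq. (10). Hence $\langle O\rangle=\eta y_O+O(\eta(\sqrt\mu+\mu))$.

Taking $O$ to be the whole sector and adding Eq. (10) gives $\mu=O(\eta)$ for small $\eta$. Taking $O=|1,g\rangle\langle1,g|$ and $O=|0,e_1\rangle\langle0,e_1|$ then gives, in the dressed frame,

$$
\langle\Pi\rangle=\eta A+O(\eta^{3/2}),\qquad\langle|e_1\rangle\langle e_1|\rangle=\eta B+O(\eta^{3/2}),\qquad k^2\langle P_f\rangle=O(\eta^{3/2}).\tag{11}
$$

## IV. OPTIMAL RELAXATION OF THE NANOMECHANICAL RESONATOR

Both bounds in Eq. (1) will reduce to the quantity

$$
F(m,c)=\frac12\sqrt{\frac m{m-1}}\,(A+mB),\qquad m>1 .\tag{12}
$$

We define $C_*$ as its infimum over $m$ and over all $c(s)=\int e^{-i\omega s}p(\omega)d\omega$, where $p$ is a probability density with $\int\omega^2p\,d\omega\le1$. By Plancherel's theorem, $A+mB=\pi\int(1+m\omega^2)p^2d\omega$. For $m=0$ this is the lifetime problem of Ref. [14], whose solution is a parabola, and we adapt that solution.

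For $\xi>0$ put

$$
\mathcal N=2\big[(1+\xi^2)\arctan\xi-\xi\big],\qquad m=\frac{4\xi^3}{3\mathcal N}-1,\qquad p_*(\omega)=\frac{\sqrt m}{\mathcal N}\,\frac{(\xi^2-m\omega^2)_+}{1+m\omega^2}.\tag{13}
$$

Direct integration shows that $p_*$ has unit mass and unit second moment. The function $m(\xi)$ is continuous and tends to $0$ and $\infty$ at the two ends of its range, so every $m>1$ occurs.

Every admissible $p$ satisfies

$$
\int(1+m\omega^2)\,p\,p_*\,d\omega\ \ge\ \frac{\sqrt m}{\mathcal N}(\xi^2-m)\ =\ \int(1+m\omega^2)\,p_*^2\,d\omega .
$$

By the Cauchy–Schwarz inequality, $p_*$ is the minimizer at this $m$. Therefore

$$
C_*=\min_{\xi:\ m(\xi)>1}\ \frac{\pi m\,(\xi^2-m)}{2\mathcal N\sqrt{m-1}} .\tag{14}
$$

The minimum lies near $\xi=6.4$, $m=2.3$, and equals approximately $1.155$. As a check, $1=-2\,\mathrm{Re}\int_0^\infty c^*c'ds\le2\sqrt{AB}$ gives $C_*\ge1$. Appendix B shows that solutions of Eq. (6) with finitely many levels bring $F$ arbitrarily close to $C_*$.

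For three levels ($r=1$, $h=0$), Eq. (6) reads $c''+\kappa c'/2+c=0$. Then $A=1/\kappa+\kappa/4$ and $B=1/\kappa$, and the best choice is

$$
m=1+\sqrt2,\qquad\kappa=2\sqrt{2+\sqrt2},\qquad F=\frac{1+\sqrt2}2 .\tag{15}
$$

## V. GROUND STATE COOLING OF THE NANOMECHANICAL RESONATOR

### A. Cooling by the molecule

We now return to the laboratory frame. With $|w\rangle=(|g\rangle+k|f\rangle)/\sqrt{1+k^2}$,

$$
J^2=\tfrac14G^2(1+k^2)P_J,\qquad P_J=|e_1\rangle\langle e_1|+|w\rangle\langle w| .
$$

Outside the range of $P_J$ the kick $W$ is the identity, so $W^\dagger\Pi W\le\Pi+P_J$. Also $\langle|w\rangle\langle w|\rangle\le(k^{-1}+\langle P_f\rangle^{1/2})^2$.

Choose $k^{-2}=(m-1)B\eta$. Equation (11) gives $\langle P_J\rangle\le mB\eta\,[1+o(1)]$ as $\eta\to0$, and therefore

$$
\bar\epsilon\le\frac\Gamma G(A+mB)\,[1+o(1)].
$$

From $W^\dagger bW=b+iJ$ we have $\sqrt{\bar n}\le\langle N\rangle^{1/2}+\langle J^2\rangle^{1/2}$, with dressed-frame averages on the right. The term $\langle N\rangle=O(\eta)$ is negligible when $\Gamma/G^3\to0$. Hence

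$$
\bar n\le\frac{G^2}4\,\frac m{m-1}\,[1+o(1)].
$$

Choosing $G$ so that the right side equals $n$, we obtain

$$
\bar\epsilon\le\big[F(m,c)+o(1)\big]\frac\Gamma{\sqrt n}\qquad\text{whenever }\ \Gamma/\sqrt n\to0,\quad \Gamma/n^{3/2}\to0 .\tag{16}
$$

Together with Appendix B, this proves the upper bound in Eq. (1). It also holds at fixed $n$ as $\Gamma\to0$.

The mechanism can be read from the dark state $W|0,g\rangle$. It carries $G^2/4$ phonons, but it differs from the mechanical vacuum only with a probability of order $k^{-2}$.

### B. Limit for arbitrary coolers

We make the cooler's own evolution unitary by including its reservoirs [15]. The dilation commutes with $x$, so it drops out of the following identities just as $V$ does.

Fix a time $t_0$ and purify the state at that time to a vector $\Psi$. Let $U(t,s)$ be the contraction generated by $\mathcal A=-i(N+V)-\Gamma x^2/2$. For $t_0\le s\le t$ define

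$$
\psi(t)=U(t,t_0)\Psi,\qquad u(t)=e^{-it}x\psi(t),\qquad\varphi(t)=-2ie^{-it}b\psi(t),\qquad y(t,s)=U(t,s)u(s).
$$

Keeping only the trajectories with zero or one thermal jump gives

$$
\rho(t)\ge|\psi\rangle\langle\psi|+\sigma(t),\qquad\sigma(t)=\Gamma\int_{t_0}^t|y(t,s)\rangle\langle y(t,s)|\,ds .\tag{17}
$$

Because $[V,x]=0$ and $[N,x]=x-2b$, the vector $u$ obeys $\dot u=\mathcal Au+\varphi$ for every cooler. It follows that

$$
\|u(t)-y(t,s)\|\le\int_s^t\|\varphi\|\,dt'\le2\int_s^t\sqrt{n(t')}\,dt',\tag{18}
$$

$$
\partial_t\|u\|^2=2\,\mathrm{Re}\langle u|\varphi\rangle-\Gamma\|xu\|^2,\qquad\partial_t\|y\|^2=-\Gamma\|xy\|^2,\tag{19}
$$

$$
\partial_t\langle u|y\rangle=\langle\varphi|y\rangle-\Gamma\langle xu|xy\rangle .\tag{20}
$$

Now take any sequence of coolers with $n\to0$, $\Gamma/n^{3/2}\to0$, $\bar n\le n$, and $\bar\epsilon\le\epsilon:=C\Gamma/\sqrt n$ for a fixed $C$. We shall show that $C\ge C_*$.

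Let $T=\Lambda/\sqrt n$, where $\Lambda\to\infty$ so slowly that $\Lambda n\to0$ and $\Lambda\Gamma/n^{3/2}\to0$. Then

$$
\epsilon=o(n),\qquad\Gamma T=o(n),\qquad n\Gamma T=o(\epsilon).\tag{21}
$$

Let $\mathbb E$ be the uniform average over $t_0\in[0,t_f]$ and $t\in[t_0,t_0+T]$. We take $t_f$ so large that, at each fixed $t-t_0$, the averages of $\epsilon(t)$ and $n(t)$ exceed $\epsilon$ and $n$ by at most a factor $1+o(1)$. Define

$$
\epsilon_0=\mathbb E\langle\psi|\Pi|\psi\rangle,\qquad \epsilon_1=\mathbb E\,\mathrm{Tr}\,\sigma\Pi_1,\qquad \epsilon_2=\mathbb E\,\mathrm{Tr}\,\sigma\Pi_{\ge2},
$$

$$
n_0=\mathbb E\langle\psi|N|\psi\rangle,\qquad n_1=\mathbb E\,\mathrm{Tr}\,\sigma N .
$$

By Eq. (17), $\epsilon_0+\epsilon_1+\epsilon_2\le\epsilon$ and $n_0+n_1\le n$, up to factors $1+o(1)$. Finally, setting $y(t,s)=0$ for $s<t_0$, define

$$
\chi(\tau)=\mathbb E\langle u(t)|y(t,t-\tau)\rangle,\qquad\zeta(\tau)=\mathbb E\langle\varphi(t)|y(t,t-\tau)\rangle .
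$$

**Norms.** We have $\partial_t\|\psi\|^2=-\Gamma\|u\|^2$ and $\|u\|^2\le2+4n(t)$. Hence $1-\|\psi\|^2$, and with it $\mathrm{Tr}\,\sigma$, has average $O(\Gamma T)$. The vector $u$ differs from $e^{-it}|1\rangle\langle0|\psi$ by at most $3\sqrt{n(t)}$ in norm. Using $x^2\le4N+2$ and the first of Eqs. (19), we obtain

$$
\mathbb E\|u\|^2\to1,\qquad\mathbb E\,\mathrm{Tr}\,\sigma x^2=O(n),\qquad\Gamma\,\mathbb E\|xu\|^2=O(\sqrt n).\tag{22}
$$

The first limit also holds uniformly at each fixed $t-t_0$.

**Cost of the response.** Minkowski's inequality gives

$$
\Big(\Gamma\!\int_0^\infty|\chi|^2d\tau\Big)^{1/2}\le\mathbb E\langle u|\sigma|u\rangle^{1/2},\qquad\Big(\Gamma\!\int_0^\infty|\zeta|^2d\tau\Big)^{1/2}\le\mathbb E\langle\varphi|\sigma|\varphi\rangle^{1/2}.
$$

Splitting $u$ into $\Pi_1u$ and the rest,

$$
\langle u|\sigma|u\rangle^{1/2}\le\|u\|(\mathrm{Tr}\,\sigma\Pi_1)^{1/2}+3\big(n(t)\,\mathrm{Tr}\,\sigma\big)^{1/2}.
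$$

For $\varphi$, the part $(\Pi_0+\Pi_1)\varphi$ has squared norm at most $8\epsilon(t)$. The remaining part $\varphi_2=\Pi_{\ge2}\varphi$ obeys two bounds:

$$
\langle\varphi_2|\sigma|\varphi_2\rangle\le4\langle\psi|N|\psi\rangle\,\mathrm{Tr}\,\sigma\Pi_{\ge2},\qquad
\langle\varphi_2|\sigma|\varphi_2\rangle\le4\langle\psi|\Pi|\psi\rangle\,\mathrm{Tr}\,\sigma\Pi_{\ge2}(N+1).
$$

The second follows from $b\psi=b\Pi\psi$ by letting $b$ act on $\sigma$. The Cauchy–Schwarz inequality for $\mathbb E$, together with Eq. (21), now gives

$$
\Gamma\!\int|\chi|^2d\tau\le\epsilon_1+o(\epsilon),\qquad\Gamma\!\int|\zeta|^2d\tau\le4\min\{n_0\epsilon_2,\ \epsilon_0n_1\}+o(n\epsilon).\tag{23}
$$

**Shape of the response.** We need three properties. In the last two, $\vartheta=\sqrt n\,\tau$ is fixed.

(i) The function $\chi$, extended by $\chi(-\tau)=\chi(\tau)^*$, is positive definite. Indeed, for $z(t)=\int_{t_0}^tU(t,s)v(s)ds$ we have $\partial_t\|z\|^2\le2\,\mathrm{Re}\langle v|z\rangle$. Taking $v(s)=e^{-i\omega s}u(s)$ and integrating over the window gives $\mathrm{Re}\int_0^\infty e^{i\omega\tau}\chi\,d\tau\ge0$ for all $\omega$.

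(ii) $\mathrm{Re}\,\chi(\tau)\ge1-2n_0\tau^2-o(1)$. To see this, average the identity $2\,\mathrm{Re}\langle u|y\rangle=\|u\|^2+\|y\|^2-\|u-y\|^2$. By Eq. (19), the average of $\|u(s)\|^2-\|y(s+\tau,s)\|^2$ is at most $\mathbb E\,\mathrm{Tr}\,\sigma x^2\to0$. By Eq. (18), the average of $\|u-y\|^2$ is at most $4n_0\tau^2$. The excluded fraction $\tau/T$ of the window tends to zero.

(iii) $\chi(\tau)=1+\int_0^\tau\zeta\,d\tau'+o(1)$. This follows by integrating Eq. (20) from $t=s$ to $t=s+\tau$ and averaging over $s$. The ends of the window contribute $O(\vartheta/\Lambda+\vartheta^2/\Lambda)$. By Eq. (22), the last term of Eq. (20) contributes at most

$$
\big(\tau\Gamma\,\mathbb E\|xu\|^2\big)^{1/2}\big(\mathbb E\,\mathrm{Tr}\,\sigma x^2\big)^{1/2}=O(\sqrt{\vartheta n}).
$$

**The limit.** Pass to a subsequence along which

$$
\epsilon_j\sqrt n/\Gamma\to a_j,\qquad4n_0/n\to\beta^2,\qquad n_1/n\to\nu .
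$$

Then $a_0+a_1+a_2\le C$ and $\beta^2/4+\nu\le1$.

By Eq. (23), $\zeta/\sqrt n$ is bounded in $L^2(d\vartheta)$, so we may assume that it converges weakly. By (iii), $\chi$ then converges pointwise to a continuous function $\chi_\infty$ with $\chi_\infty(0)=1$, whose derivative is that weak limit. Lower semicontinuity of the norms gives

$$
\int_0^\infty|\chi_\infty|^2d\vartheta\le a_1,\qquad\int_0^\infty|\chi_\infty'|^2d\vartheta\le\min\{\beta^2a_2,\ 4a_0\nu\}.
$$

By (i) and Bochner's theorem, $\chi_\infty$ is the Fourier transform of a probability measure. This measure has a density because $\chi_\infty\in L^2$. By (ii) and Fatou's lemma, its second moment is at most $\beta^2$, and so $\beta>0$.

Thus $\chi_\infty(\vartheta)=c(\beta\vartheta)$ with $c$ admissible in the sense of Sec. IV, and

$$
a_1\ge A/\beta,\qquad a_2\ge B/\beta,\qquad a_0\nu\ge\beta B/4 .
$$

Since $B>0$, we have $a_0>0$ and can define $m>1$ by $\beta a_0=(m-1)B$. Then $\nu\ge\beta^2/[4(m-1)]$, so that $\beta\le2\sqrt{(m-1)/m}$. Consequently

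$$
C\ge\frac{A+mB}\beta\ge F(m,c)\ge C_* .
$$

This completes the proof of Eq. (1).

### C. Comparison with linear coolers

Call a cooler *linear* if it consists of bosonic modes, with $V$ quadratic, the $L_j$ linear, and a Gaussian initial state. The coefficients may have any prescribed time dependence. This class contains linearized sideband cooling, squeezed light, pulsed protocols, linear feedback, and bosonized atoms or molecules.

We show that for $\Gamma\le1$ and $\bar n\le1$,

$$
\bar\epsilon\ge c_0\,\frac\Gamma{\sqrt{\bar n}}\quad\text{for all coolers},\qquad\quad\bar\epsilon\ge c_0\,\Gamma^{2/3}\quad\text{for linear coolers}.\tag{24}
$$

We may take $c_0=10^{-6}$; no attempt is made to optimize it. Both statements are immediate if $\bar\epsilon\ge10^{-4}$, because $\bar n\ge\bar\epsilon$.

Otherwise, choose $\epsilon\in(\bar\epsilon,10^{-4})$ and $v>\overline{\sqrt{n(t)}}$, and put $T=64\epsilon/\Gamma$. The long-time average of $\epsilon(t)/\epsilon+\sqrt{n(t)}/v+n(t)$ is at most 3. So there is a window $[t_0,t_0+T]$ on which each of the three terms has average at most 4. In the second half of this window pick $t$ with $\epsilon(t)\le8\epsilon$.

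At this time $1-\|\psi\|^2\le18\Gamma T=1152\epsilon$, and hence

$$
\|\Pi_1u(t)\|\ge\|\Pi_0\psi\|-\sqrt2\,\|\Pi_2\psi\|\ge\sqrt{1-1160\epsilon}-4\sqrt\epsilon\ge\tfrac34 .
$$

Equations (17) and (18) give $8\epsilon\ge\frac12\Gamma T\,(\frac34-8vT)_+^2$, which forces $vT\ge1/32$. Therefore

$$
\bar\epsilon\ \overline{\sqrt{n(t)}}\ \ge\ \Gamma/2048 .\tag{25}
$$

Jensen's inequality now yields the first bound in Eq. (24).

Under a linear cooler the resonator is Gaussian at every instant. Let $\mathsf V$ be its covariance matrix, equal to $\frac12$ in the vacuum, and let $\mathsf d$ be its mean. Put $n_V=(\mathrm{Tr}\,\mathsf V-1)/2$ and $n_d=|\mathsf d|^2/2$, so that $n(t)=n_V+n_d$. Using $\det\mathsf V\ge\frac14$ and $\mathsf V+\frac12\le2(1+n_V)$,

$$
1-\epsilon(t)=\frac{\exp[-\frac12\mathsf d^T(\mathsf V+\frac12)^{-1}\mathsf d]}{\sqrt{\det(\mathsf V+\frac12)}}\le\frac{e^{-n_d/[2(1+n_V)]}}{\sqrt{1+n_V}}\le\frac1{\sqrt{1+n(t)}} .
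$$

Hence $n(t)\le2\epsilon(t)[1+n(t)]$, and the Cauchy–Schwarz inequality gives $\overline{\sqrt{n(t)}}\le2\sqrt{\bar\epsilon}$. Inserting this in Eq. (25) gives $\bar\epsilon\ge\Gamma^{2/3}/256$, the second bound.

Equations (15), (16) and (24) show that, at any fixed $n\le1$, the three-level molecule has the optimal order $\bar\epsilon\propto\Gamma$. Its advantage over the best linear cooler diverges at least as $\Gamma^{-1/3}$.

### D. Coupling through the microwave cavity

In Ref. [7] the resonator and the molecule interact only through a cavity. The same performance can be approached in that arrangement, if the couplings and the molecular drives and decay can be pulsed arbitrarily fast.

Let $X_1,X_2$ be cavity quadratures with $[X_1,X_2]=i$, and let $D$ be a Hermitian molecular operator. The geometric-phase identity [16]

$$
e^{ixX_1}e^{iDX_2}e^{-ixX_1}e^{-iDX_2}=e^{-ixD}
$$

builds any kick $e^{-ixD}$ from linearized radiation pressure and dipole pulses. After each free interval of length $\delta$, apply in turn:

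1. the kick $W^\dagger$;
2. the kick $\exp[\delta x(S_--S_+)/2]$;
3. the evolution for a time $\delta$ under the purely molecular terms of Eqs. (3) and (4), taken without the factors $W$;
4. the kick $W$.

In the dressed frame this is the Lie–Trotter product for the master equation of Sec. III. As $\delta\to0$ it converges uniformly on finite intervals [17]. Apart from the free rotation, each step shifts $b$ by $O(\delta)$ or adds Gaussian noise of variance $O(\delta)$. All moments of $N$ are therefore bounded on such intervals uniformly in $\delta$, and $\epsilon(t)$ and $n(t)$ converge as well.

To run indefinitely, restart the protocol after a long time $t_f$ at which $n(t_f)\le2n$. Reset the molecule, and swap the resonator with the cavity vacuum. The swap consists of three shears $e^{iqX_2}$, $e^{-ipX_1}$, $e^{iqX_2}$, with $q,p$ the resonator quadratures in the rotating frame. These are position couplings applied a quarter period apart.

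Every cycle then starts in the same Gaussian state, and the swap changes the averages by $O(1/t_f)$. Taking $t_f$ large and then $\delta$ small recovers Eq. (16).

## VI. CONCLUSIONS

We have found the optimal trade-off between ground state population and mean energy for a heated resonator controlled through its position. A single molecule approaches it, and three levels come within 5% of the optimal constant.

The improvement reported in Ref. [7] was obtained within a linearized model. Such models are limited to excitation probabilities of order $\Gamma^{2/3}$ when $\bar n\le1$, while the unlinearized ladder reaches order $\Gamma$. If temperature is defined from the ground state population by $k_BT_{\rm eff}=\hbar\omega_m/\ln(1/\bar\epsilon)$, the molecule asymptotically reaches at most two thirds of the lowest temperature available to those linear schemes.

The result is a limit of principle. The kicks grow as $(n^{3/2}/\Gamma)^{1/2}$ in zero-point units, which is far beyond the molecular couplings considered in Ref. [7], and the matrix elements must be engineered. The exact constant is established for $\Gamma^{2/3}\ll n\ll1$. For $n$ of order one we have determined only the order of $\epsilon_{\min}$.

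## Appendix A: Construction of the operator in Eq. (9)

The decays lower $M$ by one or two units, so

$$
\mathcal L_0\,M(M-1)=-2\kappa(M-1)P_e-k^2(4M-6)P_f\le-M\Theta\,(\kappa P_e+k^2P_f).
$$

To control $P_g$ as well, let $S=|g\rangle\langle e_1|$ and $Z=b^\dagger S+bS^\dagger$, which commutes with $M$. Direct computation gives

$$
\mathcal L_0(\Theta Z)=\Theta\Big[-2M\big(P_g-|e_1\rangle\langle e_1|\big)+k\big(b^{\dagger2}|g\rangle\langle f|+\text{h.c.}\big)-\tfrac\kappa2Z+i[h,Z]\Big].
$$

In each sector the term containing $k$ connects $g$ with $f$ and has norm at most $kM$. It is therefore bounded by $\frac12MP_g+2k^2MP_f$.

The last two terms connect $g$ with the levels $e_j$ and have norm at most $a\sqrt M$, where $a=\kappa/2+\|h\|$. They are bounded by $\frac12MP_g+2a^2P_e$. With $C_1=2+2a^2$ we obtain

$$
\mathcal L_0(\Theta Z)\le M\Theta\,(-P_g+C_1P_e+2k^2P_f).
$$

Now take

$$
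Y=M(M-1)+\alpha\,\Theta Z,\qquad\alpha=\min\{\tfrac14,\ \kappa/(2C_1)\}.
$$

This operator vanishes on $M\le1$. It is nonnegative, because $Z$ has norm at most $\sqrt M$ in each sector. It satisfies the first inequality in Eq. (9) with a constant independent of $k\ge1$.

For the second inequality, note that $\mathcal L_1M(M-1)$ is a quadratic polynomial in $b,b^\dagger$ with bounded coefficients. Moreover $\mathcal L_1Z=0$, and $(1-\Theta)Z$ has finite rank in the Fock basis. None of these operators depends on $k$.

## Appendix B: Approximation of the optimum by finitely many levels

Let $\hat c_*(z)$ be the Laplace transform of the amplitude with density $p_*$. Since $p_*$ is Lipschitz and compactly supported, $\hat c_*$ is bounded for $\mathrm{Re}\,z\ge0$ and $z\hat c_*-1=O(z^{-2})$ at infinity.

Since $p_*$ is even with unit variance, the first step of its continued-fraction expansion gives

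$$
\hat c_*(z)=\frac1{z+\Sigma(z)},\qquad\Sigma(z)=\int\frac{d\lambda(\omega)}{z+i\omega},
$$

where $\lambda$ is a compactly supported probability measure.

If $\lambda$ is the spectral measure of $h$ in $|e_1\rangle$, Eq. (6) gives $\hat c(z)=[z+\Sigma(z')]^{-1}$ with $z'=z+\kappa/2$. Equivalently,

$$
\hat c(z)=\frac{\hat c_*(z')}{1-\kappa\hat c_*(z')/2},\qquad z\hat c(z)-1=\frac{z'\hat c_*(z')-1}{1-\kappa\hat c_*(z')/2}.
$$

The numbers $A$ and $B$ are the squared norms of these two functions in $L^2(d\omega/2\pi)$ on $z=i\omega$. By dominated convergence they tend to their values for $p_*$ as $\kappa\to0$.

At fixed $\kappa>0$, approximate $\lambda$ weakly by finitely supported probability measures in the same interval. Each is the spectral measure of a finite matrix $h$. The functions $\Sigma(i\omega+\kappa/2)$ converge uniformly. The limiting denominator $i\omega+\Sigma(i\omega+\kappa/2)$ has positive real part and grows like $|\omega|$, so $A$ and $B$ converge again. Thus $F$ comes arbitrarily close to $C_*$ with finite $r$ and $\kappa>0$.
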